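\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\bar P}
\newcommand{\bQ}{\bar Q}
\newcommand{\bU}{\bar U}

\begin{document}

\title[ML-duality and Galois groups]{Maximum likelihood duality and the\\ Galois groups of determinantal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
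Draisma and Rodriguez matched the critical points of the likelihood function on $m\times n$-matrices of rank $r$ with those of rank $m-r+1$. We determine the Galois group of the critical points of all ranks together, for rectangular and symmetric matrices of every size. It consists of all permutations that preserve the rank, commute with the duality, and are even on the self-dual rank. It follows that the duality is unique, and that it is the only rational dependence between two critical points of ranks other than $1$ and $m$.
\end{abstract}

\maketitle

\section{Introduction and results}

Fix $2\le m\le n$. In the \emph{rectangular case} $V$ is the space of complex $m\times n$-matrices, and in the \emph{symmetric case} $m=n$ and $V$ is the space of symmetric matrices. A data table $U\in V$ defines the log-likelihood function
\[ P\mapsto \sum_{i,j}U_{ij}\log P_{ij}. \]
In the symmetric case this agrees, up to constants, with the function in \cite{DR}, where the diagonal entries of $U$ and $P$ are doubled. A subscript $+$ denotes summation over an index. We restrict the function to the matrices $P\in V$ of rank $r$ with non-zero entries and $P_{++}=U_{++}$. After rescaling, this is the Zariski closure of the model of mixtures of $r$ independence models, with its singular and boundary points removed. The number $d_r$ of critical points for general $U$ is the \emph{ML-degree}, and $d_1=d_m=1$.

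The main theorem of Draisma and Rodriguez \cite{DR}, conjectured in \cite{HRS}, says that
\[ P\mapsto P^\vee,\qquad P_{ij}P^\vee_{ij}=U_{i+}U_{ij}U_{+j}/U_{++}, \]
is an involutive bijection between the critical points of ranks $r$ and $m-r+1$. This \emph{ML-duality} was later extended to tables with zeroes \cite{GR} and related to projective duality \cite{Rod}. These results leave open whether the critical points satisfy further relations, within one rank or between ranks. The question is answered by the Galois group $G$ that permutes the $d_1+\dots+d_m$ critical points, viewed as algebraic functions of $U$.

Hauenstein, Rodriguez and Sturmfels \cite[Section 4]{HRS} computed this group for $3\times3$-matrices. They found order $1920$ in the rectangular case and order $24$ in the symmetric case; see also \cite{HRSo}. For symmetric matrices of arbitrary size, Duff \cite{Duff} proposed a formula for a numerical invariant of the group, its Galois width. We know of no earlier determination of $G$ for an infinite family with $m\geq3$. We determine it in all cases. Let $W(D_k)$ be the group of even permutations of $2k$ points that commute with a given involution without fixed points. This is the Weyl group of type $D_k$, of order $2^{k-1}k!$.

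\begin{thm}[Sharp ML-duality for rectangular and symmetric matrices]\label{thm:main}
Over $\CC(U)$ as well as over $\QQ(U)$, the group $G$ consists of all permutations of the critical points that preserve the rank, commute with $P\mapsto P^\vee$ and, if $m$ is odd, are even on the points of rank $(m+1)/2$. Thus
\[
G\cong\prod_{r\le m/2}S_{d_r}\quad(m\text{ even}),\qquad
G\cong\prod_{r\le m/2}S_{d_r}\times W(D_{k})\quad(m\text{ odd}),
\]
where $k=\frac12 d_{(m+1)/2}$.
\end{thm}

Table~\ref{tab} gives examples. Its first column recovers the orders $1920$ and $24$.

\begin{table}[ht]
\begin{tabular}{c|ccc}
 & $3\times3$ & $4\times4$ & $5\times5$\\ \hline
rectangular & $W(D_5)$ & $S_{191}$ & $S_{6776}\times W(D_{30663})$\\
symmetric & $W(D_3)$ & $S_{37}$ & $S_{270}\times W(D_{697})$
\end{tabular}
\medskip
\caption{The group $G$ for ML-degrees computed in \cite{HRS}}\label{tab}
\end{table}

\begin{cor}[Uniqueness of ML-duality]\label{cor:unique}
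Let $P,P'$ be critical points of ranks strictly between $1$ and $m$, viewed as algebraic functions of $U$. If the entries of $P'$ are rational functions of $U$ and $P$, then $P'=P$ or $P'=P^\vee$.
\end{cor}

\begin{cor}\label{cor:width}
Let $1<r<m$, and put $k=d_r/2$ if $2r=m+1$ and $k=d_r$ otherwise. The critical points of rank $r$ are expressible in radicals if and only if $k\le4$, and their Galois width is $k$ unless $k=4$. The same holds over $\QQ$ for all integer tables outside a set of density zero. For $m\ge6$ we have $k\ge5$.
\end{cor}

For symmetric matrices with $m\le5$, the ML-degrees in \cite{HRS} give $k=3$, $37$, $270$ and $697$. So Corollary~\ref{cor:width} confirms Duff's formula.

The proof treats both cases at once, by induction on $m$. As in Harris's work on enumerative problems \cite{Harris}, we look for a simple local monodromy. We first show that only one component $R$ of the ramification divisor passes through tables that lie on the model itself. We then construct a point of $R$ that is determined, up to duality, by its table and its direction of ramification. This shows that the monodromy around the image of $R$ is a transposition times its dual. A connectedness argument in the style of Gaffney and Lazarsfeld \cite{GL} shows that the conjugates of this element act transitively. A separate argument gives the parity condition. Branch loci of likelihood equations have been studied in \cite{RT,KKT}; we do not use results from those papers.

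\section{The likelihood equations for all ranks at once}

Write $*$ and $/$ for entry-wise product and quotient, $J$ for the all-one matrix, and $P_{i\bullet},P_{\bullet j}$ for rows and columns. Let $V_r\subseteq V$ be the manifold of matrices of rank $r$. Its normal space at $P$ is
\[ N_P=\{Z\in V\mid PZ^T=0,\ P^TZ=0\}. \]
With our normalization, $P$ is critical if and only if $J-U/P\in N_P$; see \cite[Section 2]{HRS}. So let $\cC\subseteq V\times V$ be the scheme of pairs $(P,Q)$ with
\begin{equation}\label{eq:C}
PZ^T=0,\qquad P^TZ=0,\qquad\text{where }Z:=J-Q,
\end{equation}
and let $\gamma:\cC\to V$ be the map $(P,Q)\mapsto P*Q$. We call the points of $\gamma^{-1}(U)$ \emph{solutions} for $U$. The solutions with $\rk P=r$ form a vector bundle $\Lambda_r$ over $V_r$ with fibres $N_P$, and $\dim\Lambda_r=\dim V$. Its zero section consists of the pairs $(P,J)$, for which $U=P$.

\begin{lm}\label{lm:strata}
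The locus in $\cC$ where $\rk P=a$ and $\rk Z=b$ is irreducible of dimension $\dim V_{a+b}$. The scheme $\cC$ is smooth where $a+b=m$. Each closure $\overline{\Lambda_r}$ is smooth in codimension one.
\end{lm}

\begin{proof}
For fixed $P$, the matrix $Z$ ranges over the matrices of rank $b$ and format $(m-a)\times(n-a)$. This gives the first claim. If $a+b=m$, change bases so that $P$ and $Z$ are diagonal $0/1$-matrices with complementary supports. The linearization of \eqref{eq:C} leaves the $T_PV_a$-part of $\delta P$ and the $N_P$-part of $\delta Z$ free and determines the rest. So the tangent space has dimension $\dim V$. Finally, $\overline{\Lambda_r}$ is a vector bundle over $V_r$ where $a=r$, and over $V_{m-r}$ where $b=m-r$. At its other points $a+b\le m-2$, and these have codimension at least two.
\end{proof}

Hence for general $U$ all solutions are reduced and satisfy $\rk P+\rk Z=m$. The group $G$ over $\CC(U)$ is the monodromy group of $\gamma$.

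The diagonal entries of \eqref{eq:C} say that $P$ has the same row and column sums as $U$. So \eqref{eq:C} reads $\sum_jP_{ij}Q_{kj}=U_{i+}$ and $\sum_iP_{ij}Q_{il}=U_{+j}$. Summing these gives
\begin{equation}\label{eq:avg}
\sum_jU_{+j}Q_{kj}=U_{++}=\sum_iU_{i+}Q_{il}.
\end{equation}
Suppose that $U_{++}$ and all row and column sums are non-zero, and set $T_{ij}=U_{i+}U_{+j}/U_{++}$. Substitution in these equations shows that
\[ \iota(P,Q):=(T*Q,\ P/T) \]
is an involution of the scheme $\gamma^{-1}(U)$. This is the duality of \cite{DR}. It moves the points $(P,J)$ with $\rk P>1$. Since $\Lambda_r$ is irreducible, it has no fixed solutions for general $U$.

If $U$ has non-zero entries, then every tangent vector to $\gamma^{-1}(U)$ has the form $(v*P,-v*Q)$ with $v\in V$. Linearizing \eqref{eq:C}, we find that such a vector is tangent if and only if
\begin{equation}\label{eq:K}
\sum_iP_{ij}v_{ij}=0,\qquad \sum_iP_{ij}Q_{il}(v_{ij}-v_{il})=0\qquad\text{for all }j,l,
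\end{equation}
and the transposed equations hold. For fixed $U$ and $v$, let $\cK(U,v)$ be the subscheme of $\gamma^{-1}(U)$ that these equations define. It is stable under $\iota$, because $\iota$ replaces $v$ by $-v$.

Call $U$ \emph{free} if its entries (with $i\le j$ in the symmetric case) are linearly independent over $\QQ$. If an irreducible family of tables spans $V$, then its very general member is free. The residue argument in the next lemma is familiar; compare \cite{SV}.

\begin{lm}\label{lm:finite}
\begin{enumerate}
\item The map $\gamma$ is finite over a Zariski open set $\Omega\subseteq V$ that contains all free tables.
\item Let $(v*P,-v*Q)$ be tangent to $\overline{\Lambda_r}$ at a smooth point where $U$ has non-zero entries. Then $v$ is perpendicular to the image of the derivative of $\gamma|_{\overline{\Lambda_r}}$ at that point.
\end{enumerate}
\end{lm}

\begin{proof}
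On $\Lambda_r$ we have $\sum Z_{ij}\,dP_{ij}=0$, that is,
\begin{equation}\label{eq:form}
\sum_{i,j}U_{ij}\,\frac{dP_{ij}}{P_{ij}}=dP_{++}.
\end{equation}
Suppose that $\gamma$ is not proper near a free table $U_0$. Then some $\Lambda_r$ contains an unbounded Laurent arc $(P(\eps),Q(\eps))$ with $U(\eps)\to U_0$. The residue of \eqref{eq:form} along this arc gives $\sum (U_0)_{ij}\ord P_{ij}=0$. So all $P_{ij}$ have order zero, and hence so do all $Q_{ij}$, a contradiction. As $\cC$ is affine, this proves (1). For (2), differentiate \eqref{eq:form} and contract with the given vector to get $\sum v_{ij}\,dU_{ij}=0$.
\end{proof}

We shrink $\Omega$ so that entries, row sums, column sums and $U_{++}$ do not vanish on it. For a solution $(P,Q)$, let $L(P)\subseteq\CC^m$ be the column space of the matrix obtained by dividing each column of $P$ entry-wise by the first column. It contains the all-one vector $\one$.

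\begin{lm}\label{lm:svd}
Let $1<r<m$ and let $U$ be general. Then $d_r\ge\binom{m-1}{r-1}$, and $L(P)$ is not the same for all solutions of rank $r$. If $2r=m+1$, then $L(P)\ne L(P^\vee)$ for some solution of rank $r$.
\end{lm}

\begin{proof}
Take $U=J+\eps E$, where $E\in V$ is a general real matrix with zero row and column sums. Then $T=J$. The solutions of rank $r$ are the pairs $(J+\eps X,J+\eps Y)$, where $X,Y$ have zero row and column sums and
\[ \rk X=r-1,\qquad XY^T=0,\qquad X^TY=0,\qquad X+Y+\eps\,X*Y=E. \]
All but the last condition define a manifold of the same dimension as the space of matrices $E$. For $\eps=0$ we obtain a solution by letting $X$ be the sum of any $r-1$ of the $m-1$ terms in the singular value decomposition of $E$. As $E$ is general, these solutions are regular, so they persist for small $\eps$. Being isolated, they also persist when $U$ is perturbed further. As $\eps\to0$, the space $L(P)$ tends to the span of $\one$ and the chosen left singular vectors. Duality exchanges $X$ and $Y$. All claims follow.
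\end{proof}

In the self-dual case we will need that $d_r\ge6$. For $m\ge5$ this follows from Lemma~\ref{lm:svd}. For $m=3$ it is known that $d_2=2^{n+1}-6$ in the rectangular case \cite{RW} and $d_2=6$ in the symmetric case \cite{HKS}.

\section{Ramification along the model}

By duality it suffices to study the upper half of the ranks. From now on we assume
\[ (m+1)/2\le r<m. \]
At $(P,J)$ the derivative of $\gamma$ on $\Lambda_r$ is the map
\[ T_PV_r\oplus N_P\to V,\qquad (\delta P,\delta Z)\mapsto\delta P-P*\delta Z. \]
Its kernel is isomorphic to the radical of the quadratic form
\[ F_P(Z)=\sum_{i,j}P_{ij}Z_{ij}^2\qquad\text{on }N_P, \]
and its determinant is $\det F_P$ up to a unit. Let $\Delta\subset V_r$ be the divisor of $\det F_P$.

For $\lambda\in(\CC^*)^m$ and $\mu\in(\CC^*)^n$, with $\lambda=\mu$ in the symmetric case, the form attached to the rescaled matrix $(P_{ij}/\lambda_i\mu_j)$ is equivalent to
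\begin{equation}\label{eq:scaled}
\sum_{i,j}\lambda_i\mu_jP_{ij}Z_{ij}^2\qquad\text{on }N_P.
\end{equation}

\begin{lm}\label{lm:prime}
The divisor $\Delta$ is reduced and irreducible.
\end{lm}

\begin{proof}
Put $c=m-r<r$ and $c'=n-r$. Fix subspaces $A\subset\CC^m$ and $A'\subset\CC^n$ of dimension $r$, equal in the symmetric case. For $P$ in $A\otimes A'$ (respectively $S^2A$), let $\Phi(\lambda,\mu,P)$ be the determinant of \eqref{eq:scaled} on $A^\perp\otimes A'^\perp$ (respectively $S^2A^\perp$). It is a polynomial, homogeneous in each group of variables. Let $z_i\in\CC^c$ be the $i$-th coordinate function on $A^\perp$, and put
\[ g(w)=\det\Big(\sum_iw_iz_iz_i^T\Big)=\sum_{|K|=c}\det(z_K)^2\prod_{i\in K}w_i. \]
Define $g'$ from $A'$ in the same way. On matrices of rank one,
\begin{equation}\label{eq:rankone}
\Phi(\lambda,\mu,aa'^T)=g(\lambda*a)^{c'}g'(\mu*a')^c,\quad\text{respectively}\quad \Phi(\lambda,aa^T)=g(\lambda*a)^{c+1}.
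\end{equation}

Let $A,A'$ be general. We show that $\Phi$ is irreducible. A multi-affine polynomial supported on the bases of a connected matroid is irreducible, since its factors would involve disjoint sets of variables. So $g$ is irreducible. The coordinate functions on $A$ are pairwise non-proportional, so $g(\lambda*a)$ is irreducible on $\CC^m\times A$ as well. The same holds for $g'$.

In the rectangular case substitute $P=aa'^T+bb'^T$. By simultaneous diagonalization, $\Phi$ becomes, up to sign, the resultant of the binary forms $g(\lambda*(xa+yb))$ and $g'(\mu*(ya'-xb'))$. For fixed $(x:y)$, the locus where both forms vanish is a product of two irreducible hypersurfaces. These loci form a bundle over $\PP^1$, so the resultant has an irreducible zero set. It is not a proper power: if $\lambda,\mu$ are indicator vectors of $c$ and $c'$ indices, it specializes to a product of distinct irreducible quadrics $a_ia'_j+b_ib'_j$. So the resultant is irreducible, and by homogeneity so is $\Phi$.

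In the symmetric case specialize $\lambda$ to the indicator vector of $\{1,\dots,c+1\}$. Since $c+1\le r$, the entries $P_{ij}$ with $i\le j\le c+1$ are independent variables. By the Cauchy--Binet formula, $\Phi$ becomes a multi-affine polynomial in them, supported on the bases of the matroid of the vectors $z_iz_j\in S^2\CC^c$. For fixed $i$ the vectors $z_iz_1,\dots,z_iz_{c+1}$ form a circuit, and any two of these circuits meet. So the matroid is connected and the specialization is irreducible. Hence all but one of the irreducible factors of $\Phi$ are independent of $P$. By \eqref{eq:rankone} there are no such factors, so $\Phi$ is irreducible.

Now pull $\Delta$ back along the rescaling action $\TT\times V_r\to V_r$, where $\TT$ is the torus of the pairs $(\lambda,\mu)$. This preserves the number of components and their multiplicities. Map $\TT\times V_r$ to the Grassmannians by $(A,A')=(\im P,\im P^T)$. We have shown that exactly one component dominates, with multiplicity one. Any other component would force $\Phi\equiv0$ for all $(A,A')$ in a divisor. But by \eqref{eq:rankone}, $\Phi\not\equiv0$ unless $A$ or $A'$ lies in a coordinate hyperplane, which happens in codimension $r\ge2$.
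\end{proof}

Every component of the ramification divisor of $\gamma|_{\Lambda_r}$ that meets the zero section meets it in a divisor. So exactly one component does, and it has multiplicity one. We call it $R$.

\section{An explicit ramification point}

The purpose of this section is to prove the following.

\begin{prop}\label{prop:point}
If $m\ge4$, assume Theorem~\ref{thm:main} over $\CC$ for the format $(m-2)\times(n-2)$. Then $\Delta$ contains a free matrix. Moreover, $R$ contains a point $(P,Q)$ such that
\begin{itemize}
\item $U=P*Q$ is free;
\item the kernel of the derivative of $\gamma|_{\Lambda_r}$ is a line, spanned by $(v*P,-v*Q)$;
\item $\cK(U,v)$ consists of two reduced points, $(P,Q)$ and $\iota(P,Q)$.
\end{itemize}
\end{prop}

To check the last item we consider points $(P',Q')$ of $\cK(U,v)$ with values in $\cO=\CC[\eps]/(\eps^2)$, and show that there are only the two constant ones.

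Let $\zeta_1,\zeta_2,\zeta_3$ be distinct and non-zero, and put $u_i=\prod_{k\ne i}\zeta_k/(\zeta_k-\zeta_i)$. By Lagrange interpolation,
\begin{equation}\label{eq:u}
\sum u_i=1,\qquad\sum u_i\zeta_i=\sum u_i\zeta_i^2=0,\qquad\sum u_i\zeta_i^3=\zeta_1\zeta_2\zeta_3\neq0.
\end{equation}
A general $u$ with sum $1$ arises in this way. For the columns we use a second such pair $(\theta,u')$. In the symmetric case all column data are taken equal to the row data.

\begin{proof}[Proof of Proposition~\ref{prop:point} for $m=3$]
Here $r=2$. For this case only, let $\theta\in\CC^n$ have distinct entries, and let $u'\in\CC^n$ satisfy $\sum u'_j=1$ and $\sum u'_j\theta_j=\sum u'_j\theta_j^2=0$. Put
\[ P_{ij}=u_iu'_j(1+\zeta_i+\theta_j),\qquad Q=J. \]
These matrices have rank $2$ and form an irreducible family. Scaling $\zeta$ and $\theta$ to zero shows that the family spans $V$. Take a free member. The space $N_P$ consists of the matrices $\zeta z^T$ with $z$ perpendicular to $u'$ and $u'*\theta$, and $F_P(\zeta z^T)=\zeta_1\zeta_2\zeta_3\sum u'_jz_j^2$. The radical is the line spanned by $v=\zeta\theta^T$. So $P\in\Delta$.

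Let $(P',Q')\in\cK(U,v)(\cO)$. By \eqref{eq:K} and $\zeta^TU=0$ we have $P'^T\diag(\zeta)Q'=0$. Modulo $\eps$, the ranks of $P'$ and $Q'$ therefore add up to at most $3$. They are not both $1$, since $\rk U=2$. After applying $\iota$ we may assume that $P'$ has rank $2$ modulo $\eps$. Then the columns of $Q'$ lie in a free $\cO$-module of rank one, and \eqref{eq:avg} forces $Q'=J$.
\end{proof}

From now on let $m\ge4$, so that $r\ge3$. We build solutions from smaller ones. Let $(P^\circ,Q^\circ)$ be a pair of matrices with a row labelled $0$, and let $s,t$ be row vectors. \emph{Splitting} row $0$ by $(\zeta,s,t)$ means replacing it by the three rows
\begin{equation}\label{eq:split}
P_{il}=u_i(1+s_l\zeta_i)P^\circ_{0l},\qquad Q_{il}=(1+t_l\zeta_i)Q^\circ_{0l}\qquad(i=1,2,3).
\end{equation}
By \eqref{eq:u} we have $P^TZ=P^{\circ T}Z^\circ$. The rows of $P$ span the same space as the rows of $P^\circ$ together with $s*P^\circ_{0\bullet}$. The rows of $Z$ span the same space as those of $Z^\circ$ together with $t*Q^\circ_{0\bullet}$. So $(P,Q)$ satisfies \eqref{eq:C} if and only if $(P^\circ,Q^\circ)$ does and
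\begin{equation}\label{eq:S}
Z^\circ(s*P^\circ_{0\bullet})=0,\qquad P^\circ(t*Q^\circ_{0\bullet})=0,\qquad\sum_ls_lt_lP^\circ_{0l}Q^\circ_{0l}=0.
\end{equation}
This equivalence holds over $\cO$ too. Columns are split in the same way.

Let $(\bP,\bQ)$ be a solution of rank $r-1$ and format $(m-2)\times(n-2)$ with non-zero entries, and put $\bU=\bP*\bQ$. Label its rows $0,4,\dots,m$ and its columns $0,4,\dots,n$. Choose vectors $s,t,s',t'$ with
\begin{align*}
s*\bP_{0\bullet}&\in\im\bP^T,& t*\bQ_{0\bullet}&\in\ker\bP,& s_0&=t_0,\\
s'*\bP_{\bullet0}&\in\im\bP,& t'*\bQ_{\bullet0}&\in\ker\bP^T,& s'_0&=t'_0.
\end{align*}
Constants may be added to $s$ and $s'$ without violating the first column of conditions. So the last column only fixes these constants, and the choices form an irreducible family.

Split column $0$ by $(\theta,s',t')$ and row $0$ by $(\zeta,s,t)$, giving the entries with labels $1,2,3$ of these four vectors the value of entry $0$. The order of the two splittings does not matter. By \eqref{eq:u}, splitting a column does not change the scalar products in \eqref{eq:S}. So the result $(P,Q)$ lies in $\cC$. The rank of $P$ is that of the bordered matrix
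\begin{equation}\label{eq:border}
\begin{bmatrix}\bP& s'*\bP_{\bullet0}\\ s*\bP_{0\bullet}& s_0s'_0\bP_{00}\end{bmatrix},
\end{equation}
which is $r-1$ or $r$. Define $v=xy^T$, where
\[ x_i=\frac{\zeta_i}{1+s_0\zeta_i},\qquad y_j=\frac{\theta_j}{1+s'_0\theta_j}\qquad(i,j\le3), \]
and all other entries of $x$ and $y$ are zero. Let $\bar T$ be the matrix $T$ of the table $\bU$.

\begin{lm}\label{lm:family}
A very general member of this family has the following properties.
\begin{itemize}
\item[(a)] $\rk P=r$ and $U=P*Q$ is free.
\item[(b)] $\sum_{l\in K}\bU_{0l}(s_l-t_l)\ne0$ for every non-empty $K\subseteq\{4,\dots,n\}$.
\item[(c)] $\sum_ls_l\bP_{0l}\ne0$.
\item[(d)] $\sum_ls_l(\bar T_{0l}\bQ_{0l}-\bU_{0l})\ne0$.
\item[(e)] $(P,Q)\in R$, and $(v*P,-v*Q)$ spans the kernel of the derivative of $\gamma|_{\Lambda_r}$.
\end{itemize}
The transposed forms of \textup{(b)} and \textup{(c)} hold too. Moreover, $\Delta$ contains a free matrix.
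\end{lm}

\begin{proof}
The members with $\bQ=J$ and $t=t'=0$ form an irreducible subfamily with $Q=J$. Those among them with $s=s'=0$ already span $V$. Now take $\bP$ general and
\[ s_l=\frac{\bP_{4l}}{\bP_{0l}}-\frac{\bP_{40}}{\bP_{00}},\qquad s'_k=\frac{\bP_{k4}}{\bP_{k0}}-\frac{\bP_{04}}{\bP_{00}}. \]
Since $r-1\ge2$, rows $0$ and $4$ of $\bP$ are unconstrained, except for $\bP_{04}=\bP_{40}$ in the symmetric case. This gives (b) and (c). The Schur complement of $\bP$ in \eqref{eq:border} is $\bP_{40}\bP_{04}/\bP_{00}-\bP_{44}\ne0$, so $\rk P=r$. The sum in (d) equals $\sum_l\bP_{4l}\bar T_{0l}/\bP_{0l}-\bP_{4+}$, which has a pole along $\bP_{00}=0$. This proves (a)--(d).

Extend $\zeta,\theta,u,u'$ by zeroes. For every member, we may add multiples of $(u*\zeta)(u'*\theta)^T$ to $P$ and of $\zeta\theta^T$ to $Q$ without leaving $\cC$. The former changes only the corner entry of \eqref{eq:border}. Since $s_0=t_0$ and $s'_0=t'_0$, the vector $(v*P,-v*Q)$ is of this type. Hence the members of rank $r$ form an irreducible subset of the ramification divisor. This subset meets the zero section, so it lies in $R$. Its very general member on the zero section is a free matrix in $\Delta$.

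It remains to find one member with $Q=J$ for which $F_P$ has corank at most one. Take a general such member. The space $\ker P^T$ is spanned by $\zeta$ and by $\ker\bP^T$, with entry $0$ repeated three times. Choose $K\subseteq\{4,\dots,m\}$ such that the coordinates in $K$ form a basis of the dual of $\ker\bP^T$. Choose $K'$ likewise for $\ker\bP$. In \eqref{eq:scaled} put $\lambda_i=1$ for $i\le3$, $\lambda_i=\omega$ for $i\in K$, and $\lambda_i=0$ otherwise, and choose $\mu$ likewise. The form becomes $\omega^2F_2+\omega F_1+F_0$. The radical of $F_2$ consists of the matrices $\zeta b^T+b'\theta^T$ in $N_P$. On this radical,
\[ F_1=\zeta_1\zeta_2\zeta_3\sum_{l\in K'}s_l\bP_{0l}\,b_l^2+\theta_1\theta_2\theta_3\sum_{k\in K}s'_k\bP_{k0}\,b_k'^2. \]
By (b) the coefficients are non-zero, so this form has radical $\CC\zeta\theta^T$. Thus for large $\omega$ the corank of \eqref{eq:scaled} is at most one. This remains true when the zero entries of $\lambda,\mu$ are perturbed. Our subfamily is stable under rescaling the rows and columns with labels at least $4$, so we are done.
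\end{proof}

Fix a very general member $(P,Q)$. Call a solution for $U$ \emph{row-split} if it has the form \eqref{eq:split} for some $(P^\circ,Q^\circ)$, with the given $\zeta,s,t$. Define \emph{column-split} likewise.

\begin{lm}\label{lm:split}
Let $(P',Q')\in\cK(U,v)(\cO)$. Then $(P',Q')$ or its dual is row-split, and $(P',Q')$ or its dual is column-split. Moreover $\iota(P,Q)\neq(P,Q)$.
\end{lm}

\begin{proof}
We treat the rows. All sums over $i$ run over $1,2,3$. The numbers $y_1,y_2,y_3$ are distinct and non-zero. So for $j\le3$ and all $l$ we have
\begin{equation}\label{eq:rel}
\sum_ix_iP'_{ij}Q'_{il}=0,\qquad\sum_ix_iP'_{il}Q'_{ij}=0.
\end{equation}
For $l\ne j$ this is \eqref{eq:K}. For $l=j$ it follows from \eqref{eq:u}, because $U_{ij}$ is proportional to $u_i(1+s_0\zeta_i)^2$. Summing the second equation over $l$, we see that $q=(Q'_{1j}:Q'_{2j}:Q'_{3j})$ lies on the line and the smooth conic
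\[ \sum_ix_iU_{i+}q_i=0,\qquad\sum_ix_iU_{ij}/q_i=0. \]
Neither curve depends on $j\le3$. The solutions $(P,Q)$ and $\iota(P,Q)$ give the intersection points
\[ q_i=1+s_0\zeta_i\qquad\text{and}\qquad q_i=u_i(1+s_0\zeta_i)/U_{i+}. \]
We have $U_{i+}=P_{i+}=u_i(\bP_{0+}+\zeta_i\sum_ls_l\bP_{0l})$, so these points are distinct by (c). By B\'ezout's theorem they are reduced and form the whole intersection. They are exchanged by $\iota$. So we may assume that the column $j=1$ of $Q'$ gives the first point.

Now \eqref{eq:rel} with $j=1$ reads $\sum u_i\zeta_iQ'_{il}=0$ and $\sum\zeta_iP'_{il}=0$. By \eqref{eq:u}, both $Q'_{il}$ and $P'_{il}/u_i$ are polynomials of degree at most one in $\zeta_i$. Their product agrees at three points with $U^\circ_{0l}(1+s_l\zeta_i)(1+t_l\zeta_i)$, where $U^\circ_{0l}=\sum_iU_{il}\neq0$. Hence $(P',Q')$ has the form \eqref{eq:split} with vectors $\tilde s,\tilde t$ such that
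\[ \tilde s_l+\tilde t_l=s_l+t_l,\qquad\tilde s_l\tilde t_l=s_lt_l. \]
For $l\le3$ this gives $\tilde t_l\equiv s_0$ modulo $\eps$. So column $l$ of $Q'$ gives the first intersection point, and $\tilde s_l=\tilde t_l=s_0$. For $l\ge4$ we have $s_l\ne t_l$ by (b), so $(\tilde s_l,\tilde t_l)$ equals $(s_l,t_l)$ or $(t_l,s_l)$. Let $K$ be the set of $l\ge4$ where the second option occurs. Row $0$ of the middle equation in \eqref{eq:S} gives $\sum_lU^\circ_{0l}\tilde t_l=0=\sum_lU^\circ_{0l}t_l$. So $\sum_{l\in K}\bU_{0l}(s_l-t_l)=0$, and $K$ is empty by (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:point} for $m\ge4$]
By Lemma~\ref{lm:family}, only the claim on $\cK(U,v)$ remains. Let $(P',Q')\in\cK(U,v)(\cO)$. To \emph{merge} its rows, add up the first three rows of $P'$ and average the first three rows of $Q'$ with weights $U_{i+}$. Columns are merged likewise. The two mergings commute with each other and with $\iota$. Merging rows undoes \eqref{eq:split}, because $\sum_{i\le3}U_{i+}\zeta_i=0$. So by Lemma~\ref{lm:split} it turns $(P',Q')$ into a solution for the merged table. It also preserves the property of being column-split. The same holds with rows and columns exchanged.

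After applying $\iota$ we may assume that $(P',Q')$ is column-split. Merging rows and then columns, we obtain a solution $(\bP',\bQ')$ for $\bU$ that satisfies the transpose of \eqref{eq:S} for $s',t'$. The table $\bU$ is general. So this solution is one of finitely many constant ones, and $\ker\bar Z'^T=\im\bP'$. Define $L$ by means of column $0$, and let $\perp$ refer to the form $\sum_k\bU_{k0}a_kb_k$. Then the first two transposed equations say that
\[ s'\in L(\bP'),\qquad t'\in L(\bP')^\perp. \]
By construction $s'$ is general in $L(\bP)$ modulo $\one$, and $t'$ is general in $L(\bP)^\perp$. Therefore $L(\bP')=L(\bP)$, and in particular $\rk\bP'=r-1$.

We claim that $\bP'=\bP$. If $r-1=m-2$, there is only one solution of this rank. Otherwise, equality of the spaces $L$ is an equivalence relation on the solutions of rank $r-1$ that is invariant under monodromy. By assumption the monodromy group acts on them as a symmetric group, or as $W(D_k)$ with $k\ge3$. In the first case the only non-trivial invariant equivalence relation is the one with a single class. In the second case there is one more, whose classes are the dual pairs. Lemma~\ref{lm:svd} rules out both, which proves the claim.

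Suppose that the dual of $(P',Q')$ is row-split. Merging its columns and then its rows, we find that $\iota(\bP,\bQ)=(\bar T*\bQ,\bP/\bar T)$ satisfies \eqref{eq:S} for $s,t$. Row $0$ of the first equation there contradicts (d). So $(P',Q')$ is both row-split and column-split, and it merges to $(\bP,\bQ)$. Hence it equals $(P,Q)$.
\end{proof}

\section{Parity in the self-dual case}

In this section $2r=m+1$. A permutation that commutes with $\iota$ and has no $\iota$-stable cycle is even, since its cycles come in pairs.

\begin{lm}\label{lm:even}
Over $\CC(U)$ and over $\QQ(U)$, the Galois group acts on the solutions of rank $r$ by even permutations.
\end{lm}

\begin{proof}
For a solution put $\rho=P/P^\vee$. Duality inverts the entries of $\rho$. From $P_{ij}^2=\rho_{ij}T_{ij}U_{ij}$ and $P_{i+}=U_{i+}$ we get, for suitable square roots,
\begin{equation}\label{eq:sqrt}
\sum_j\sqrt{\rho_{ij}U_{ij}U_{+j}}=\sqrt{U_{i+}U_{++}}\qquad\text{for all }i.
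\end{equation}

Since $V$ is simply connected, the monodromy group is generated by the local monodromies around irreducible hypersurfaces $\Sigma$. Expand the solutions as Puiseux series along an arc transversal to $\Sigma$ at a general point. Suppose that the local monodromy has an $\iota$-stable cycle. For a solution in this cycle each $\rho_{ij}$ is conjugate to its inverse, so it has order zero and constant term $\pm1$. By \eqref{eq:sqrt}, all the polynomials
\[ \Psi_i=\prod_{e\in\{\pm1,\pm\sqrt{-1}\}^n}\Big(\sqrt{U_{i+}U_{++}}-\sum_je_j\sqrt{U_{ij}U_{+j}}\Big) \]
vanish on $\Sigma$. As coordinates on $V$ take the column sums together with the entries outside the last row, or with the off-diagonal entries in the symmetric case. As $m\ge3$, none of these entries occurs in all $\Psi_i$. So the equation of $\Sigma$ involves only the column sums, and it vanishes at some non-zero vector $b$ of column sums. Then $\Psi_1$ vanishes on the affine space of tables with these column sums. But if $b_j\ne0$, then in each factor of $\Psi_1$ exactly one term is branched along the hyperplane $U_{1j}=0$ of this space. So no factor vanishes identically. This contradiction proves the lemma over $\CC(U)$.

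Over $\QQ(U)$, the sign character therefore comes from an extension $\QQ(\sqrt{\delta})$ of the constants. Take $U=\diag(1,-1,0,\dots,0)+\eps U_1$ with $U_1$ rational and general. Since $\QQ$ is algebraically closed in $\QQ((\eps))$, it suffices to show that the absolute Galois group of $\QQ((\eps))$ acts on the solutions by even permutations. If all $\rho_{1j}$ had order zero, then in \eqref{eq:sqrt} with $i=1$ the first term would have order zero and all others positive order. This is impossible. So we can divide the solutions into two classes by the sign of the first non-zero number among $\ord\rho_{11},\dots,\ord\rho_{1n}$. The Galois group preserves both classes and $\iota$ exchanges them. Hence there are no $\iota$-stable cycles.
\end{proof}

\section{The Galois group}

We keep the assumption $(m+1)/2\le r<m$ and the hypothesis of Proposition~\ref{prop:point}. Let $G$ be the monodromy group and let $B$ be the closure of $\gamma(R)$. As $R$ meets $\gamma^{-1}(\Omega)$, this is an irreducible hypersurface that meets $\Omega$.

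\begin{lm}\label{lm:inertia}
The local monodromy around $B$, acting on the solutions of all ranks, is $\sigma=(a\ b)(\iota a\ \iota b)$. Here $a,b$ have rank $r$, and $a,b,\iota a,\iota b$ are distinct.
\end{lm}

\begin{proof}
The schemes $\cK(U,v)$ form a finite family over $\Omega\times V$, so their length is upper semicontinuous. By Proposition~\ref{prop:point}, at a general point $p\in R$ the kernel of the derivative is spanned by one vector $v$, and $\cK(U,v)$ consists of the distinct points $p$ and $\iota p$, where $U=\gamma(p)$. By Lemma~\ref{lm:finite}(2), $v$ is the normal vector of $B$ at $U$.

By finiteness and Lemma~\ref{lm:strata}, every point $p'$ over $U$ of any $\overline{\Lambda_{r'}}$ is a smooth point of that variety, and the image of the derivative there contains $T_UB$. If $\gamma|_{\overline{\Lambda_{r'}}}$ is ramified at $p'$, then Lemma~\ref{lm:finite}(2) shows that its kernel vector is proportional to $v$. Hence $p'\in\cK(U,v)=\{p,\iota p\}$.

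The locus $\rk Z<m-r$ in $\Lambda_r$ is irreducible and contains the zero section, which $R$ does not. So this locus does not contain the divisor $R$, and $p$ is a smooth point of $\cC$. Since $R$ has multiplicity one, exactly two sheets come together at $p$. Applying $\iota$ gives the same at $\iota p$. All other sheets are unramified.
\end{proof}

Let $H$ be the normal subgroup of $G$ generated by $\sigma$. We use the connectedness theorem of Fulton and Hansen \cite{FH} in the following form: if $\pi$ is a surjective morphism from an irreducible projective variety to a projective space, then the preimage of every irreducible closed curve is connected.

\begin{lm}\label{lm:trans}
The group $H$ is transitive on the solutions of rank $r$.
\end{lm}

\begin{proof}
The map $\gamma$ commutes with scaling $P$, so it induces a cover of $\PP(V)$. The $H$-orbits define an intermediate cover $\pi:Y\to\PP(V)$, with $Y$ irreducible and normal and $\pi$ finite. It is unramified over a general point of $B$. We must show that $\deg\pi=1$.

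Since $\Lambda_r/\CC^*$ is smooth, it has a morphism $\varphi$ to $Y$ that lifts $\gamma$, defined where $U\ne0$. Wherever $\gamma$ is \'etale, $\pi$ has a local section through the image point. As $Y$ is normal, $\pi$ is then \'etale at that point. This applies to $(P,J)$ for $P\in V_r\setminus\Delta$.

Next let $P\in\Delta\cap\Omega$. Then $\varphi$ is quasi-finite at $(P,J)$, hence open there. Suppose that $\pi$ is ramified at $\varphi(P,J)$. By purity of the branch locus, it is ramified along a divisor through this point. The preimage of that divisor contains a divisor through $(P,J)$ along which $\gamma$ is ramified, and this can only be $R$. Then $\pi$ is ramified over a general point of $B$, a contradiction.

By Lemma~\ref{lm:prime} and Proposition~\ref{prop:point}, $\Delta\setminus\Omega$ has codimension at least two in $\overline{V_r}$. So does the locus of matrices of smaller rank. A general linear section of $\PP(\overline{V_r})$ is therefore an irreducible closed curve $\Gamma$ that avoids both sets. The map $P\mapsto\varphi(P,J)$ is a section of $\pi$ over $\Gamma$ along which $\pi$ is \'etale. Its image is open and closed in the connected set $\pi^{-1}(\Gamma)$, hence equal to it. Thus $\deg\pi=1$.
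\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Over either field, the Galois group preserves the rank and commutes with $\iota$, and it satisfies the parity condition by Lemma~\ref{lm:even}. The group over $\QQ(U)$ contains the group over $\CC(U)$. So it suffices to show that the latter contains all permutations in the statement.

We use induction on $m$. For $m=2$ there is nothing to prove. Let $m\ge3$ and $(m+1)/2\le r<m$. By induction the hypothesis of Proposition~\ref{prop:point} holds. By Lemma~\ref{lm:inertia}, the group $H$ fixes all solutions of rank other than $r$ and $m-r+1$.

If $2r>m+1$, then $H$ acts on the solutions of rank $r$ as a transitive group generated by transpositions. This is the full symmetric group.

If $2r=m+1$, then $H$ is transitive and generated by elements $(a\ b)(\iota a\ \iota b)$. Regard these as the edges of a connected graph on the $k$ dual pairs. The edges of a spanning tree generate a copy of $S_k$ that permutes a set $e_1,\dots,e_k$ of representatives of the pairs. By transitivity, some generator has the form $(e_i\ \iota e_j)(\iota e_i\ e_j)$. Together with $S_k$ it generates $W(D_k)$.

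So $G$ contains each factor of the asserted product, and hence the product.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:unique} and~\ref{cor:width}]
For $1<r<m$ we have $d_r\ge3$, and $d_r\ge6$ in the self-dual case. So by Theorem~\ref{thm:main}, the only critical points of these ranks that are fixed by the stabilizer of $P$ are $P$ and $P^\vee$. This gives Corollary~\ref{cor:unique}.

The Galois group of the points of rank $r$ is $S_k$ or $W(D_k)$. Its composition factors are those of $S_k$, possibly with further factors of order two. So it is solvable exactly when $k\le4$. The Galois width is the largest of the minimal permutation degrees of the composition factors \cite[Section 2]{Duff}, and this is $k$ for $k\ne4$. The statement on integer tables follows from Hilbert's irreducibility theorem \cite[Proposition 3.3.5 and Theorem 3.4.4]{Serre}. The bound for $m\ge6$ follows from Lemma~\ref{lm:svd}.
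\end{proof}

\section{Conclusion}

For rectangular and symmetric matrices, ML-duality and one sign condition are the only constraints on the Galois group of the likelihood equations. Our proof does not cover the skew-symmetric models of \cite{DR}. There the dual of a determinantal variety is an affine translate of one, so the reduction to the upper half of the ranks is not available. We expect the group in that case to be the product of the full symmetric groups of the individual ranks, but we have not proved this.

\begin{thebibliography}{99}

\bibitem{DR} J.~Draisma and J.~Rodriguez, \emph{Maximum likelihood duality for determinantal varieties}, Int. Math. Res. Not. (2014), 5648--5666; arXiv:1211.3196.

\bibitem{Duff} T.~Duff, \emph{A Galois-theoretic complexity measure for solving systems of algebraic equations}, arXiv:2503.17884.

\bibitem{FH} W.~Fulton and J.~Hansen, \emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. 110 (1979), 159--166.

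\bibitem{GL} T.~Gaffney and R.~Lazarsfeld, \emph{On the ramification of branched coverings of $\PP^n$}, Invent. Math. 59 (1980), 53--58.

\bibitem{GR} E.~Gross and J.~I.~Rodriguez, \emph{Maximum likelihood geometry in the presence of data zeros}, arXiv:1310.4197.

\bibitem{Harris} J.~Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. 46 (1979), 685--724.

\bibitem{HRSo} J.~D.~Hauenstein, J.~I.~Rodriguez and F.~Sottile, \emph{Numerical computation of Galois groups}, Found. Comput. Math. 18 (2018), 867--890.

\bibitem{HRS} J.~Hauenstein, J.~I.~Rodriguez and B.~Sturmfels, \emph{Maximum likelihood for matrices with rank constraints}, J. Algebr. Stat. 5 (2014), 18--38.

\bibitem{HKS} S.~Ho\c{s}ten, A.~Khetan and B.~Sturmfels, \emph{Solving the likelihood equations}, Found. Comput. Math. 5 (2005), 389--407.

\bibitem{KKT} L.~Kayser, A.~Kretschmer and S.~Telen, \emph{Logarithmic discriminants of hyperplane arrangements}, arXiv:2410.11675.

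\bibitem{Rod} J.~I.~Rodriguez, \emph{Maximum likelihood for dual varieties}, arXiv:1405.5143.

\bibitem{RT} J.~I.~Rodriguez and X.~Tang, \emph{Data-discriminants of likelihood equations}, arXiv:1501.00334.

\bibitem{RW} J.~I.~Rodriguez and B.~Wang, \emph{The maximum likelihood degree of mixtures of independence models}, SIAM J. Appl. Algebra Geom. 1 (2017), 484--506.

\bibitem{SV} A.-L.~Sattelberger and R.~van der Veer, \emph{Maximum likelihood estimation from a tropical and a Bernstein--Sato perspective}, Int. Math. Res. Not. (2023).

\bibitem{Serre} J.-P.~Serre, \emph{Topics in Galois Theory}, Jones and Bartlett, 1992.

\end{thebibliography}

\end{document}
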